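\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Minimality and reconstruction of systolic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite systolic complex has the fewest vertices among all simply connected simplicial complexes realizing its boundary distances, and that no other flag complex attains this minimum. This strengthens the boundary rigidity theorem of Blufstein, Chalopin, and Chepoi. The same argument shows that systolic pseudomanifolds are strict minimal fillings, against competitors of arbitrary topology. General systolic complexes need not be minimal fillings. We also reconstruct (weakly) systolic complexes of every dimension from their boundary distances in polynomial time.
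\end{abstract}

\maketitle

\section{Introduction}

A tree is determined by the distances between its leaves \cite{Bu,Za}. More is true: it is the unique optimal realization of these distances \cite{HaYa}. Both statements have conjectural counterparts in Riemannian geometry. Michel \cite{Mi} conjectured that simple compact manifolds are determined by their boundary distances. Following Gromov \cite{Gr}, a manifold is a \emph{minimal filling} if its volume cannot be decreased while keeping its boundary and not decreasing any boundary distance. It is a \emph{strict} minimal filling if it is the only minimizer. Burago and Ivanov \cite{BuIv} conjectured that simple manifolds are strict minimal fillings, and proved this for metrics close to a flat one. Ivanov \cite{Iv} proved minimality for 2-discs whose geodesics are minimizing, when the competitors are also discs. Cossarini \cite{Co} developed a combinatorial theory of such fillings for surfaces.

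Discrete boundary rigidity began with a question of Benjamini on triangulated discs with inner degrees at least 6, which was solved by Haslegrave \cite{Ha}. CAT(0) cube complexes were treated in low dimensions by Haslegrave, Scott, Tamitegama, and Tan \cite{HSTT}, and in general by Chalopin and Chepoi \cite{ChCh}. Blufstein, Chalopin, and Chepoi \cite{BCC} then proved that the classes of finite systolic, weakly systolic, and Helly complexes are boundary rigid. Their reconstruction takes polynomial time for Helly complexes and for systolic complexes of dimension 2, and relies on exhaustive search otherwise. They asked for a polynomial algorithm in all dimensions. They also asked whether these complexes are minimal fillings when volume is replaced by the number of vertices. For Helly complexes the work was continued by Blufstein \cite{Bl}, who identified them with the Hellyfications of their boundaries, and in the preprint \cite{BCC2} on minimal fillings.

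This article is about the systolic case. Systolic complexes \cite{JaSw} are the clique complexes of bridged graphs \cite{Ch00,FaJa,SoCh}. The rigidity theorem of \cite{BCC} compares a systolic complex with other systolic complexes having the same boundary distance matrix. Our first result puts no condition on the curvature, the dimension, or the boundary of the competitor. We write $d_X$ for the distance in the 1-skeleton of $X$.

\begin{theorem}\label{t:realization}
Let $X$ be a finite systolic complex. Let $Y$ be a finite simply connected simplicial complex such that $V(\partial X)\subseteq V(Y)$ and $d_Y=d_X$ on $V(\partial X)$. Then $|V(Y)|\ge |V(X)|$. If equality holds, then the identity of $V(\partial X)$ extends to an isomorphism between the 1-skeleta of $Y$ and $X$.
\end{theorem}

Applying this in both directions to two systolic complexes gives \cite[Theorem 1.1]{BCC}. For comparison, finding a graph with the fewest vertices that realizes an arbitrary distance matrix is NP-hard \cite{FMP}.

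If we only assume $d_Y\ge d_X$, the conclusion can fail, even when $Y$ is a systolic disc with $\partial Y=\partial X$ (Example~\ref{ex:counter}). So the minimal filling question of \cite{BCC} has a negative answer for systolic complexes, and likewise for CAT(0) cube complexes. The obstruction is topological: a filling of $\partial X$ may miss part of $X$. Our second result says that every vertex that cannot be missed does count. Here $X-v$ is the subcomplex of simplices not containing $v$.

\begin{theorem}\label{t:filling}
Let $X$ be a finite systolic complex and $Y$ a finite simplicial complex, with a common subcomplex $\Gamma$ such that $d_Y\ge d_X$ on $V(\Gamma)$. Let $U$ be the set of vertices $v\in V(X)\setminus V(\Gamma)$ for which the inclusion $\Gamma\to X-v$ has no continuous extension $Y\to X-v$. Then $|V(Y)|\ge |V(\Gamma)|+|U|$. If equality holds, then the identity of $\Gamma$ extends to an isomorphism from $Y$ onto a subcomplex of $X$.
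\end{theorem}

This gives the discrete form of the Burago--Ivanov conjecture for systolic pseudomanifolds.

\begin{corollary}\label{c:pseudo}
Let $X$ and $Y$ be finite pseudomanifolds of the same dimension with $\partial X=\partial Y$. Suppose that $X$ is systolic and that $d_Y\ge d_X$ on the boundary. Then $|V(Y)|\ge|V(X)|$, with equality only if $Y\cong X$ by an isomorphism fixing the boundary.
\end{corollary}

In particular, the discs in Benjamini's question are strict minimal fillings among triangulated surfaces of every genus, orientable or not. When $Y$ is also a disc, the inequality is close to the results of \cite{Co,Iv}. Our proof uses no planarity. It assigns distinct vertices of $Y$ to the vertices of $X$, one at a time, in reverse Breadth-First-Search order. To treat a vertex $v$, we color some balls of $Y$ by cliques of the link of $v$. An argument in the spirit of Sperner's lemma leaves a vertex uncolored, and this vertex is assigned to $v$. The main difficulty is to keep the colors compatible at all later steps.

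Our last result answers the algorithmic question of \cite{BCC}.

\begin{theorem}\label{t:algorithm}
A finite weakly systolic complex with $n$ vertices, of which $n_0$ lie in the boundary, can be reconstructed (as the clique complex of its 1-skeleton) from its boundary distance matrix in time $O(nn_0^3)$. For systolic complexes, time $O(nn_0^2)$ suffices.
\end{theorem}

The algorithm follows the peeling scheme of \cite{BCC}. What is new is a test that recognizes a dominated vertex from the matrix alone.

We have not been able to consult the text of \cite{BCC2}, so we claim no priority for Example~\ref{ex:counter} should a similar example appear there.

\section{Preliminaries}

\subsection{Graphs and simplicial complexes}
Complexes are finite unless stated otherwise. The complex $X$ is always connected and has at least two vertices; $G$ is its 1-skeleton and $d=d_X$. The complex $Y$ may be disconnected, in which case $d_Y$ takes the value $\infty$. We write $B_r(A)$ for the ball of radius $r$ around a set $A$ in $G$, $S_r(x)$ for a sphere, $N(x)=S_1(x)$, and $N[x]=B_1(x)$. The \emph{interval} $I(x,y)$ is the set of vertices on shortest $(x,y)$-paths. A set is \emph{convex} if it contains the interval between any two of its vertices. Thus the neighbors of $v$ in a convex set not containing $v$ are pairwise adjacent. Cliques are nonempty. Two sets of vertices \emph{touch} if they intersect or are joined by an edge. A vertex $u$ is \emph{dominated} by $v\ne u$ if $N[u]\subseteq N[v]$.

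A \emph{free face} is a simplex that is a facet of exactly one simplex. In a flag complex, this means a clique with exactly one common neighbor. As in \cite{BCC}, the \emph{boundary} $\partial X$ consists of the free faces and their faces. A \emph{pseudomanifold} of dimension $k\ge1$ is a complex whose maximal simplices all have dimension $k$ and in which each $(k-1)$-simplex lies in at most two of them.

\subsection{Bridged and weakly bridged graphs}
A graph is \emph{weakly bridged} if it is weakly modular and has no induced 4-cycle. It is \emph{bridged} if, in addition, it has no induced 5-cycle. The clique complexes of these graphs are called \emph{weakly systolic} and \emph{systolic}, respectively. For a clique $K\subseteq S_k(x)$ with $k\ge1$, let $P_x(K)$ be the set of common neighbors of $K$ in $S_{k-1}(x)$. We use the following known facts.

\begin{enumerate}[(F1)]
\item In a weakly bridged graph, balls $B_r(x)$ are convex and every $P_x(K)$ is a (nonempty) clique \cite{ChOs}. When $K$ is an edge, nonemptiness is the \emph{triangle condition}.
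\item In a weakly bridged graph with at least two vertices, for every $z$ some vertex farthest from $z$ is dominated \cite{ChOs}. Deleting a dominated vertex leaves a retract, hence an isometric weakly bridged subgraph.
\item In a bridged graph, balls around convex sets are convex \cite{FaJa,SoCh}.
\item A finite-dimensional, possibly infinite, complex is systolic if and only if it is simply connected and its vertex links are flag and have no induced 4- or 5-cycles. Systolic complexes are contractible \cite{Ch00,JaSw}.
\end{enumerate}

In the next three lemmas, $X$ is weakly systolic.

\begin{lemma}\label{l:nested}
Let $K$ and $Q$ be cliques and $r\ge1$. If $Q\subseteq B_r(K)$, then $Q\subseteq B_r(w)$ for some $w\in K$.
\end{lemma}

\begin{proof}
It suffices to show that the nonempty sets $K_y=K\cap B_r(y)$, $y\in Q$, are nested. Suppose that $w\in K_y\setminus K_{y'}$ and $w'\in K_{y'}\setminus K_y$. Let $m$ be a neighbor of $y'$ with $d(m,w')\le r-1$. Both $y$ and $m$ are neighbors of $y'$ in the convex set $B_r(w)$, which misses $y'$. So they are equal or adjacent, and $d(y,w')\le r$, a contradiction.
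\end{proof}

Parts (b) and (c) of the next lemma are essentially in \cite{BCC}.

\begin{lemma}\label{l:boundary}\
\begin{enumerate}[(a)]
\item If the common neighbors of a clique $K$ form a clique, then $K\subseteq V(\partial X)$.
\item If $x\ne u$ and no neighbor of $u$ is farther from $x$ than $u$, then $u$ and all its neighbors at distance $d(x,u)$ from $x$ lie in $\partial X$.
\item If $v$ dominates $u$, then $N[u]\setminus\{v\}\subseteq V(\partial X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), add to $K$ all its common neighbors but one; the result is a free face. In (b), the common neighbors of a maximal clique $K$ of $S_{d(x,u)}(x)$ containing $u$ form the clique $P_x(K)$, so (a) applies. In (c), every maximal clique containing $u$ contains $v$, and removing $v$ from it gives a free face.
\end{proof}

By (b), a vertex outside $\partial X$ has a neighbor farther from any given vertex. We need to move away from several vertices at once.

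\begin{lemma}\label{l:extension}
Let $y\notin V(\partial X)$, let $x$ be a vertex, and let $Q$ be a maximal clique among the neighbors of $y$ that are farther from $x$ than $y$.
\begin{enumerate}[(a)]
\item $P_x(Q)=\{y\}$.
\item Let $r\ge1$ and let $K$ be a clique such that $d(w,y)=r$ and $d(x,w)+r\le d(x,y)+1$ for all $w\in K$. Then some $y'\in Q$ satisfies $d(w,y')=r+1$ for all $w\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximality of $Q$, the set of common neighbors of $Q\cup\{y\}$ is $P_x(Q)\setminus\{y\}$. It is empty by (F1) and Lemma~\ref{l:boundary}(a), which proves (a).

For $w\in K$ and $y'\in Q$ we have $d(w,y')\ge d(x,y)+1-d(x,w)\ge r$. If (b) fails, then Lemma~\ref{l:nested} gives $w\in K$ with $Q\cup\{y\}\subseteq S_r(w)$. Take $c\in P_w(Q\cup\{y\})$. Then $d(x,c)\le d(x,w)+r-1\le d(x,y)$, so $c\in P_x(Q)\setminus\{y\}$. This contradicts (a).
\end{proof}

\subsection{Directions and labels}
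From here to the end of Section~\ref{s:minimal}, $X$ is systolic. For $x\ne v$, the \emph{direction} of $x$ at $v$ is the clique $\pi_v(x)=N(v)\cap I(v,x)$. If $y\in I(v,x)\setminus\{v\}$, then $\pi_v(y)\subseteq\pi_v(x)$. The following are standard properties of projections; compare \cite{JaSw}.

\begin{lemma}\label{l:directions}
Let $x,y\ne v$.
\begin{enumerate}[(a)]
\item A neighbor $a$ of $v$ touches $\pi_v(x)$ if and only if $d(a,x)\le d(v,x)$.
\item If $x$ and $y$ are equal or adjacent, then $\pi_v(x)\cup\pi_v(y)$ is a clique.
\item If $y\in B_r(x)$ and $v\notin B_r(x)$, then there is $y'\in I(v,x)\cap I(v,y)$ with $d(x,y')=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle condition. In (b), if $d(v,x)\ne d(v,y)$, then one direction contains the other. If both distances equal $k$, then both directions lie in the convex set $B_{k-1}(\{x,y\})$, which misses $v$.

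For (c), by induction on $d(v,x)$ it is enough to find a vertex in $\pi_v(x)\cap\pi_v(y)$. The convex set $C=B_{d(v,x)-1}(x)$ contains $y$ and misses $v$. Take $a\in\pi_v(x)$. Since $v\notin I(a,y)\subseteq C$, we have $d(a,y)\le d(v,y)$. If the inequality is strict, $a$ is the required vertex. Otherwise take a common neighbor of $a$ and $v$ closer to $y$, which lies in $I(a,y)\subseteq C$.
\end{proof}

For a clique $\tau\subseteq N(v)$, put $H(v,\tau)=\{y\ne v:\pi_v(y)\cap\tau\ne\varnothing\}$.

\begin{definition}
A \emph{label at $v$} is a triple $(x,r,\tau)$, where $x$ is a vertex, $r\ge0$, and $\tau\subseteq N(v)$ is a clique with $B_r(x)\subseteq H(v,\tau)$.
\end{definition}

By Lemma~\ref{l:directions}(c), the triple $(x,d(v,x)-1,\pi_v(x))$ is a label, the \emph{full label} of $x$. By Lemma~\ref{l:directions}(b), for any labels $(x,r,\tau)$ and $(y,t,\sigma)$ at $v$,
\begin{equation}\label{e:far}
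\text{if $\tau$ and $\sigma$ do not touch, then } d(x,y)\ge r+t+2 .
\end{equation}
For full labels this reads:
\begin{equation}\label{e:opposite}
\text{if $\pi_v(x)$ and $\pi_v(y)$ do not touch, then } v\in I(x,y).
\end{equation}

\begin{lemma}\label{l:ray}
For every edge $vc$ there is $s\in V(\partial X)$ with $\pi_v(s)=\{c\}$.
\end{lemma}

\begin{proof}
Among the vertices with direction $\{c\}$ at $v$, let $y$ be farthest from $v$, and put $r=d(v,y)$. Suppose that $y\notin V(\partial X)$, and take $Q$ as in Lemma~\ref{l:extension} with $x=v$. By Lemma~\ref{l:directions}(b), the union of the directions $\pi_v(y')$, $y'\in Q$, is a clique containing $c$. Let $K$ be this clique with $c$ removed; it is nonempty by the choice of $y$. Each $w\in K$ is adjacent to $c$ and is not in $\pi_v(y)$, so $d(w,y)=r$. Lemma~\ref{l:extension}(b) now gives $y'\in Q$ with $\pi_v(y')=\{c\}$, contrary to the choice of $y$.
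\end{proof}

\subsection{Breadth-First-Search}
Let $<$ be a Breadth-First-Search (BFS) order of $G$ starting at a vertex $z$. For $y\ne z$ let $f(y)$ be the earliest neighbor of $y$, and put $f(z)=z$. The next lemma is due to Chepoi \cite{Ch97,Ch00}. We recall the proof.

\begin{lemma}\label{l:bfs}\
\begin{enumerate}[(a)]
\item If $x<y$ are adjacent, then $x\in N[f(y)]$.
\item $d(f(x),f(y))\le d(x,y)$ for all $x,y$.
\item If $v<w$, then $\pi_w(v)$ meets $N[f(w)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $y$. If $x$ is closer to $z$ than $y$, then $x$ and $f(y)$ lie in the clique $\pi_y(z)$. Otherwise $d(z,x)=d(z,y)$. Suppose that $x$ is not adjacent to $f(y)$. Then $f(x)<f(y)$, so $f(x)$ is not adjacent to $y$. As there is no induced 4-cycle, $f(x)$ is not adjacent to $f(y)$. A vertex $t\in P_z(\{x,y\})$ is adjacent to and later than both $f(x)$ and $f(y)$. By induction $f(t)$ is adjacent to both, and $f(t),f(x),x,y,f(y)$ is an induced 5-cycle, a contradiction.

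For (b), let $x<y$ be adjacent. By (a), $f(y)$ is either $x$ or an earlier neighbor of $x$, so $f(y)\in N[f(x)]$.

By (a), we may fold the vertices $y>w$ onto $f(y)$, in decreasing order, and this retracts $G$ onto the subgraph induced by $\{y:y\le w\}$. So some shortest $(v,w)$-path lies in this subgraph, and (c) follows from (a).
\end{proof}

\section{Counting the vertices of a filling}\label{s:count}

In this section $Y$ is a simplicial complex and $S$ is a subset of both $V(X)$ and $V(Y)$, such that $d_Y\ge d$ on $S$.

\begin{definition}\label{d:coloring}
Let $v\in V(X)\setminus S$. A \emph{coloring of $Y$ at $v$} gives each vertex of $Y$ a nonempty set of cliques of $N(v)$, called its \emph{colors}, so that:
\begin{enumerate}[(C1)]
\item any two colors carried by equal or adjacent vertices of $Y$ touch;
\item some vertex of $N(v)$ touches every color that is not a singleton;
\item if $(s,r,\{c\})$ is a label at $v$ with $s\in S$, then every vertex $p$ of $Y$ with $d_Y(s,p)\le r$ has the color $\{c\}$.
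\end{enumerate}
\end{definition}

In Section~\ref{s:minimal} we show that the hypotheses of Theorems~\ref{t:realization} and~\ref{t:filling} rule out colorings. Here we show that each vertex without a coloring costs $Y$ one vertex.

\begin{proposition}\label{p:count}
Let $U\subseteq V(X)\setminus S$ be a set of vertices at which $Y$ has no coloring. Then $|V(Y)|\ge|S|+|U|$. If equality holds, then there is a bijection $\psi\colon S\cup U\to V(Y)$ fixing $S$ such that $d_Y(\psi(x),\psi(y))\ge d(x,y)$ for all $x,y\in S\cup U$.
\end{proposition}

\subsection{Moving a label to a later vertex}
Fix a BFS order starting at $z$. For $w\ne z$, a label $(x,r,\tau)$ at $w$ is \emph{low} if $\tau$ touches $f(w)$; we then also say that the ball $B_r(x)$ is \emph{low at $w$}. A vertex $w$ is \emph{above} $v$ if $v\in I(f(v),w)$. Every vertex is above $z$. If $w$ is not above $v$, then its full label at $v$ is low, by Lemma~\ref{l:directions}(a).

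\begin{lemma}\label{l:transport}
Let $v<w$, and let $(x,r,\tau)$ and $(w,t,\sigma)$ be labels at $v$ such that $\tau$ and $\sigma$ do not touch. Suppose that $w$ is above $v$, or that $\sigma=\pi_v(w)$. Then the ball $B=B_{r+t+1}(x)$ is low at $w$.
\end{lemma}

\begin{proof}
By \eqref{e:far}, $w\notin B$.

\smallskip\noindent\textbf{Case 1.} \emph{The vertex $w$ is above $v$.}

We first claim that $(y,t,\sigma)$ is a label at $v$ whenever $w\in I(v,y)$. By induction along a shortest path, we may assume that $y$ is adjacent to $w$. For $t=0$ the claim follows from $\pi_v(w)\subseteq\pi_v(y)$. Let $t\ge1$ and $u\in B_t(y)$. Since $d(v,y)>t$, Lemma~\ref{l:directions}(c) gives $u'\in I(v,y)\cap I(v,u)$ with $d(y,u')=t$. The clique $\pi_y(v)$ contains both $w$ and $\pi_y(u')$, so $d(w,u')\le t$. Hence $u'\in H(v,\sigma)$, and therefore $u\in H(v,\sigma)$. This proves the claim.

By the claim and \eqref{e:far}, no $y\in B$ satisfies $w\in I(v,y)$. By \eqref{e:opposite}, $\pi_w(y)$ touches $\pi_w(v)$ for all $y\in B$. Let $\tau'$ be the set of vertices of $\pi_w(x)$ that touch $\pi_w(v)$. For $y\in B$, Lemma~\ref{l:directions}(c) gives $y'\in B$ with $\pi_w(y')\subseteq\pi_w(x)\cap\pi_w(y)$. As $\pi_w(y')$ touches $\pi_w(v)$, we get $y\in H(w,\tau')$. By Lemma~\ref{l:nested}, there is $e\in\pi_w(v)$ such that $\tau'\cup\{e\}$ is a clique, and $B\subseteq H(w,\tau'\cup\{e\})$.

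It remains to see that $e\in N[f(w)]$. We have $f(w)\in\pi_w(f(v))$. This is clear if $v=z$, and otherwise it follows from
\[
d(f(w),f(v))\le d(w,v)=d(w,f(v))-1 .
\]
The clique $\pi_w(f(v))$ also contains $\pi_w(v)$, because $v\in I(f(v),w)$. So $e\in N[f(w)]$, as required.

\smallskip\noindent\textbf{Case 2.} \emph{We have $\sigma=\pi_v(w)$.}

Let $k=d(v,w)$, so that $k\ge t+1$. By Lemma~\ref{l:bfs}(c) there is a shortest path $v=v_0,\dots,v_k=w$ with $v_{k-1}\in N[f(w)]$. Put $\tau_0=\tau$ and $\tau_{i+1}=N(v_{i+1})\cap B_1(\tau_i)$. We show by induction that
\[
(x,r+i,\tau_i)\text{ is a label at }v_i\qquad\text{and}\qquad d(\tau_i,w)\ge k-i+1 .
\]
For $i=0$ the inequality follows from Lemma~\ref{l:directions}(a). Assume both statements for some $i<k$. The convex set $B_1(\tau_i)$ contains $v_i$ and is at distance at least $k-i$ from $w$, so it misses $v_{i+1}$. Hence $\tau_{i+1}$ is a clique containing $v_i$, and $d(\tau_{i+1},w)\ge k-i$.

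Let $y\in B_{r+i+1}(x)$. If $y=v_i$, then $y\in H(v_{i+1},\tau_{i+1})$. Otherwise $y$ is equal or adjacent to a vertex of $H(v_i,\tau_i)$, so $\pi_{v_i}(y)\subseteq B_1(\tau_i)$ by Lemma~\ref{l:directions}(b). In particular $d(y,v_{i+1})\ge d(y,v_i)$. If this inequality is strict, then $v_i\in\pi_{v_{i+1}}(y)\cap\tau_{i+1}$. If it is an equality, then a common neighbor of $v_i$ and $v_{i+1}$ closer to $y$ lies in $\pi_{v_i}(y)\subseteq B_1(\tau_i)$, hence in $\pi_{v_{i+1}}(y)\cap\tau_{i+1}$. This completes the induction.

Finally, $B\subseteq B_{r+k}(x)\subseteq H(w,\tau_k)$, and $\tau_k$ contains $v_{k-1}\in N[f(w)]$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:count}}
We may assume that $U\neq\varnothing$. Start the BFS at a vertex $z\in U$. Let $\psi$ be the identity on $S$. We extend $\psi$ injectively to the vertices of $U$ in decreasing order, so that $z$ comes last. For $v\in U$, let $T_v=S\cup\{x\in U:x>v\}$ be the domain of $\psi$ when we reach $v$. For each $w\in U\setminus\{z\}$ we will ensure:
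\begin{equation}\label{e:invariant}
\text{if $x\in T_w$ and $B_r(x)$ is low at $w$, then } d_Y(\psi(x),\psi(w))>r .
\end{equation}

Suppose that we have reached $v$. Call a label $(x,r,\tau)$ at $v$, with $x\in T_v$, \emph{admissible} if $x\in S$, or $x$ is above $v$, or the label is full. To \emph{use} this label means to give the color $\tau$ to every vertex of $Y$ within distance $r$ of $\psi(x)$.

\smallskip\noindent\textbf{Claim.} \emph{The colors given by any family of admissible labels satisfy} (C1).

Let $(x,r,\tau)$ and $(w,t,\sigma)$ be admissible labels such that $\tau$ and $\sigma$ do not touch. We must show that $d_Y(\psi(x),\psi(w))\ge r+t+2$. By \eqref{e:far}, $d(x,w)\ge r+t+2$, which settles the case $x,w\in S$ and shows that $x\ne w$. In the remaining case we may assume by symmetry that $w\in U$ and $x\in T_w$. Then $v<w$, and $B_{r+t+1}(x)$ is low at $w$ by Lemma~\ref{l:transport}. The claim follows from \eqref{e:invariant}.

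\smallskip
If $v\ne z$, use all admissible labels that are low or whose clique is a singleton. Then (C1) holds by the claim, (C2) holds with the vertex $f(v)$, and (C3) holds by construction. Since $Y$ has no coloring at $v$, some vertex of $Y$ receives no color. Define $\psi(v)$ to be such a vertex.

Let $x\in T_v$. If $x\in S$ or $x$ is above $v$, then we have used all low labels of $x$, as well as the labels $(x,0,\{c\})$ with $c\in\pi_v(x)$. Otherwise we have used the full label of $x$, which is low and has the largest possible radius. In both cases $\psi(x)$ is colored, so $\psi(v)\ne\psi(x)$, and \eqref{e:invariant} holds for $v$.

If $v=z$, all labels of vertices of $T_z$ are admissible. Use those whose clique is a singleton. All of $\psi(T_z)$ is colored, and again some vertex $p$ is not. Setting $\psi(z)=p$ proves the inequality.

Now suppose that equality holds. Then $p$ is the only vertex of $Y$ outside $\psi(T_z)$. If $d_Y(s,p)<d(s,z)$ for some $s\in S$, use also the full label of $s$ at $z$. This colors $p$. Condition (C1) holds by the claim, and (C2) holds because at most one color is not a singleton. We obtain a coloring at $z$, a contradiction. Therefore $d_Y(s,p)\ge d(s,z)$ for all $s\in S$.

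We may thus identify $z$ with $p$ and replace $(S,U)$ by $(S\cup\{z\},U\setminus\{z\})$. The hypotheses persist, since enlarging $S$ only strengthens (C3). Induction on $|U|$ gives the required bijection.\qed

\section{Minimality of systolic complexes}\label{s:minimal}

\subsection{Colorings give maps to the link}
Let $L$ be the link of $v$ in $X$, that is, the clique complex on $N(v)$. It has no induced 4- or 5-cycles, so closed walks of length at most 5 in $L$ are null-homotopic. By (F4), each component of $L$ has a contractible universal cover.

Given a coloring of $Y$ at $v$, let $\mathcal N$ be the flag complex whose vertices are the colors that occur, two colors being adjacent when they touch. By (C1), choosing one color for each vertex of $Y$ defines a simplicial map $Y\to\mathcal N$. The singleton colors span a subcomplex $L_0$ of $\mathcal N$, which is also a subcomplex of $L$.

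\begin{lemma}\label{l:nerve}
The inclusion $L_0\to L$ extends to a continuous map $h\colon\mathcal N\to L$.
\end{lemma}

\begin{proof}
Send each color $\tau$ to a vertex $h(\tau)\in\tau$. Send an edge $\tau\sigma$ to a walk $h(\tau),b,a,h(\sigma)$, where $b\in\tau$ and $a\in\sigma$ are equal or adjacent. The boundary of a triangle $\tau_1\tau_2\tau_3$ is then sent to a loop homotopic to a closed walk $a_1,b_1,a_2,b_2,a_3,b_3,a_1$ with $a_i,b_i\in\tau_i$.

If some $\tau_i$ is a singleton, this walk has length at most 5. Otherwise (C2) gives a vertex $e$ of $L$ and vertices $e_i\in\tau_i\cap N[e]$. The walk then decomposes, up to triangles inside the $\tau_i$, into the three closed walks $e,e_i,b_i,a_{i+1},e_{i+1},e$, with indices modulo 3. Each has length at most 5. So $h$ extends over all triangles. It extends over the higher simplices because the components of $L$ are aspherical.
\end{proof}

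\subsection{Proof of Theorem~\ref{t:realization}}
Let $S=V(\partial X)$ and $U=V(X)\setminus S$. Suppose that $Y$ has a coloring at some $v\in U$. We show that the link $L$ of $v$ is simply connected.

For $c\in N(v)$, Lemma~\ref{l:ray} gives $s_c\in S$ with $\pi_v(s_c)=\{c\}$. Put $r_c=d(s_c,c)$. The full label of $s_c$ is $(s_c,r_c,\{c\})$, so by (C3) all vertices of $Y$ within distance $r_c$ of $s_c$ have the color $\{c\}$. In particular $L_0=L$. Since $Y$ is connected, so is $\mathcal N$, and hence so is $L$ by Lemma~\ref{l:nerve}.

If $cc'$ is an edge of $L$, then $d_Y(s_c,s_{c'})=d(s_c,s_{c'})\le r_c+1+r_{c'}$. So $s_c$ and $s_{c'}$ are joined in $Y$ by a walk, possibly with repeated vertices, whose vertices carry first the color $\{c\}$ and then the color $\{c'\}$. Given a closed walk $\gamma$ in $L$, concatenate these walks into a closed walk $\gamma'$ in $Y$. All colors at the two ends of an edge of $Y$ span a simplex of $\mathcal N$. Hence $\gamma$ is freely homotopic in $\mathcal N$ to the image of $\gamma'$ under any of the simplicial maps $Y\to\mathcal N$ above. As $Y$ is simply connected, $\gamma$ is null-homotopic in $\mathcal N$, and therefore in $L$ by Lemma~\ref{l:nerve}.

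Thus $L$ is systolic, by (F4). If $L$ is a single vertex, then $\{v\}$ is a free face of $X$. Otherwise $L$ has a free face $\sigma$ by Lemma~\ref{l:boundary}(b), and $\sigma\cup\{v\}$ is a free face of $X$. Both contradict $v\in U$. So $Y$ has no coloring at any vertex of $U$, and Proposition~\ref{p:count} gives $|V(Y)|\ge|V(X)|$.

If equality holds, then $\psi^{-1}$ identifies the 1-skeleton of $Y$ with a spanning subgraph of $G$. We show that this subgraph contains every edge $cv$ of $G$. By Lemma~\ref{l:ray}, take $s,s'\in S$ with $\pi_v(s)=\{c\}$ and $\pi_c(s')=\{v\}$. Either $s=c$, or $\pi_c(s)$ does not touch $\{v\}$. By \eqref{e:opposite} we get $c\in I(s,s')$, and hence $v\in I(s,s')$.

The layer $B_{d(s,c)}(s)\cap B_{d(s',c)}(s')$ of this interval is convex, hence connected. A neighbor of $c$ in this layer would be adjacent to $v$ by Lemma~\ref{l:directions}(a), and so would belong to $\pi_v(s)=\{c\}$, which is absurd. So the layer is $\{c\}$, and by symmetry the next layer is $\{v\}$. Every shortest $(s,s')$-path of $G$ therefore uses the edge $cv$. Since $d_Y(s,s')=d(s,s')$, one of these paths lies in $Y$.\qed

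\subsection{Proofs of Theorem~\ref{t:filling} and Corollary~\ref{c:pseudo}}
Let $S=V(\Gamma)$, and suppose that $Y$ has a coloring at a vertex $v\notin S$, with link $L$. Run a BFS from $v$, and fold the vertices $x\notin N[v]$ onto $f(x)$ in decreasing order. By Lemma~\ref{l:bfs}(a), each fold is a simplicial deformation retraction within $X-v$. Their composition is a simplicial map $\lambda\colon X-v\to L$ that is homotopic to the identity of $X-v$ and satisfies $\lambda(x)\in\pi_v(x)$.

By (C3), each $s\in S$ has the color $\{\lambda(s)\}$. Choose this color at $s$, and any color at the other vertices of $Y$. The composition $Y\to\mathcal N\to L\subseteq X-v$ agrees with $\lambda$ on $\Gamma$. By the homotopy extension property, the inclusion $\Gamma\to X-v$ extends over $Y$. So $v\notin U$.

Proposition~\ref{p:count} now gives the inequality of Theorem~\ref{t:filling}. In case of equality, $\psi^{-1}$ is injective and sends edges of $Y$ to edges of $X$. Since $X$ is flag, it embeds $Y$ in $X$. This proves Theorem~\ref{t:filling}.

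For Corollary~\ref{c:pseudo}, let $k$ be the dimension and $\Gamma=\partial X=\partial Y$. We use chains modulo 2. Let $[X]$ and $[Y]$ be the sums of all $k$-simplices of $X$ and of $Y$. They have the same boundary $\beta$, a cycle in $\Gamma$. Since $X$ is contractible and $k$-dimensional, it has no nonzero $k$-cycle.

Let $v\in V(X)\setminus V(\Gamma)$. If the inclusion $\Gamma\to X-v$ extended over $Y$, then $\beta$ would bound a simplicial $k$-chain $\alpha$ of $X-v$, and $[X]+\alpha$ would be a nonzero $k$-cycle. Hence $U=V(X)\setminus V(\Gamma)$, and $|V(Y)|\ge|V(X)|$. In case of equality, $Y$ is a subcomplex of $X$ and $[X]+[Y]$ is a $k$-cycle, so $Y=X$.\qed

\section{Reconstruction of weakly systolic complexes}

In this section we prove Theorem~\ref{t:algorithm}. Let $X$ be weakly systolic and $V(\partial X)\subseteq S\subseteq V(X)$. We are given only the distances between vertices of $S$, and we call the other vertices \emph{hidden}. Fix $z\in S$ and let $\Sigma$ be the set of vertices of $G$ farthest from $z$. By Lemma~\ref{l:boundary}(b), $\Sigma\subseteq S$, so $\Sigma$ can be read from the matrix. By (F2), it contains a dominated vertex.

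\subsection{Recognizing a dominated vertex}
A \emph{gap} of $u\in\Sigma$ is a vertex $x\in S\setminus\{u\}$ for which there is $u'\in N[u]\cap S$ with $d(x,u')=d(x,u)$ and $P_x(\{u,u'\})\cap S=\varnothing$. The gap $x$ is \emph{bad} if some $w\in N(u)\cap S$ has $d(x,w)>d(x,u)$. Both notions depend only on the given distances.

\begin{lemma}\label{l:test}
Let $u\in\Sigma$.
\begin{enumerate}[(a)]
\item The vertex $u$ has a hidden neighbor if and only if it has a gap.
\item The vertex $u$ is dominated by a hidden vertex if and only if it has a gap but no bad gap.
\end{enumerate}
If $X$ is systolic, this remains true when we require $u'=u$ in the definition of a gap.
\end{lemma}

\begin{proof}
If $x$ is a gap, then the nonempty set $P_x(\{u,u'\})$ consists of hidden neighbors of $u$. Suppose moreover that a hidden vertex $v$ dominates $u$. By Lemma~\ref{l:boundary}(c), $v$ is the only hidden neighbor of $u$, so $d(x,v)=d(x,u)-1$. As $N(u)\subseteq N[v]$, the gap $x$ is not bad.

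Conversely, let $a$ be a hidden neighbor of $u$. It suffices to find a gap, which is bad if $a$ does not dominate $u$. Choose $w\in N(u)\setminus N[a]$ if possible, and put $w=u$ otherwise. Since $a\notin\Sigma$, it lies in the clique $\pi_u(z)$, and so $w\in\Sigma\subseteq S$.

If $X$ is systolic, Lemma~\ref{l:ray} gives $x\in S$ with $\pi_u(x)=\{a\}$. This is a gap with $u'=u$. If $w\ne u$, it is bad by Lemma~\ref{l:directions}(a).

In general, let $K$ be a maximal clique of $N(a)\cap\Sigma$ containing $u$. By Lemma~\ref{l:extension}(a), $P_z(K)=\{a\}$. A common neighbor $t\in\Sigma$ of $K$ would satisfy $P_z(K\cup\{t\})=\{a\}$, contrary to the maximality of $K$. So $a$ is the only common neighbor of $K$.

Let $x$ be farthest from $a$ among the vertices satisfying
\[
d(x,w)=d(x,a)+d(a,w)\qquad\text{and}\qquad d(x,t)=d(x,a)+1\ \text{ for all }t\in K .
\]
The vertex $a$ is one such vertex. We have $d(w,t)\le d(w,a)$ for all $t\in K$. If $x$ were hidden, Lemma~\ref{l:extension}(b) would therefore apply, with $(w,x)$ in place of $(x,y)$ and $r=d(x,a)+1$. It would give a neighbor of $x$ farther from $w$ and from every vertex of $K$, contrary to the choice of $x$. Hence $x\in S\setminus\{u\}$.

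No vertex of $\pi_u(x)\cap S$ is a common neighbor of $K$. By Lemma~\ref{l:nested}, some $u'\in K$ has no neighbor in $\pi_u(x)\cap S$, so $x$ is a gap. If $w\ne u$, then $d(x,w)=d(x,u)+1$ and the gap is bad.
\end{proof}

If $u$ is dominated by a vertex of $S$, then it has no hidden neighbor, by Lemma~\ref{l:boundary}(c). So this happens exactly when $u$ has no gap and is dominated in $G[S]$. Together with Lemma~\ref{l:test}(b), this lets us find a dominated vertex $u\in\Sigma$ and decide whether it is dominated by a hidden vertex.

\subsection{The algorithm and its complexity}
We now peel as in \cite{BCC}. Find $u\in\Sigma$ dominated by some vertex $v$, giving $v$ a new name if it is hidden. Output the edges from $u$ to $N(u)=(N(u)\cap S)\cup\{v\}$. Then replace $X$ by $X-u$ and $S$ by $S'=(S\setminus\{u\})\cup\{v\}$.

By (F2), $X-u$ is weakly systolic and distances do not change. A free face of $X-u$ is either free in $X$ or contained in $N(u)$, so $V(\partial(X-u))\subseteq S'$. If $v$ was hidden, the new row of the matrix is given by
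\[
d(v,x)=\max\{d(w,x):w\in N[u]\cap S\}-1\qquad(x\in S\setminus\{u\}).
\]
Indeed, $v$ is adjacent to all these $w$, and $d(v,x)\le d(u,x)$. If $d(v,x)<d(u,x)$, the maximum is attained at $u$. If $d(v,x)=d(u,x)$, then Lemma~\ref{l:boundary}(b) shows that $u$ has a neighbor farther from $x$, and this neighbor lies in $S$.

We start with $S=V(\partial X)$ and stop when $S=\{z\}$. By Lemma~\ref{l:boundary}(b), this happens exactly when only the vertex $z$ remains. There are $n-1$ steps, and $|S|\le n_0$ throughout.

For each triple $(u,u',x)$ of vertices of $S$, store the number of vertices of $S$ that are adjacent to $u$ and $u'$ and closer to $x$ than $u$. For each pair $(u,x)$, store the number of neighbors of $u$ in $S$ farther from $x$ than $u$, and the number of common neighbors of $u$ and $x$ in $S$. A step deletes one vertex from $S$ and inserts at most one. Each old counter is updated in constant time, and each of the $O(n_0^2)$ new counters is computed in time $O(n_0)$. All the tests are performed by scanning the counters. So a step takes time $O(n_0^3)$, and the initialization takes time $O(n_0^4)$.

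In the systolic case only triples with $u'=u$ are needed, which saves a factor $n_0$ in both bounds. Since $n_0\le n$, Theorem~\ref{t:algorithm} follows.\qed

\section{Final remarks}

In the terminology of \cite{BCC}, a class of complexes has the \emph{minimal filling property} if $|V(X)|\le|V(Y)|$ whenever $X$ and $Y$ belong to the class, $\partial X=\partial Y$, and $d_X\le d_Y$ on the boundary. By Corollary~\ref{c:pseudo}, systolic pseudomanifolds of a given dimension have this property. The class of all systolic complexes does not.

\begin{example}\label{ex:counter}
In the regular triangulation of the hyperbolic plane with all degrees 8, take a straight path $P=p_0\dots p_{6r}$, with four triangles on each side at each internal vertex. Let $Y$ be the union of the triangles meeting $P$. It is a systolic disc with $O(r)$ vertices, whose inner vertices are those of $P$. Let $R$ be the regular hexagon of side $r\ge2$ in the triangular grid. Form $X$ from $Y$ by identifying $p_0$ with $p_{6r}$ and gluing $R$ along the resulting cycle.

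The complex $X$ is simply connected. For $0<i<6r$, the link of $p_i$ is an 8-cycle together with a path of length at least 2 joining two opposite vertices. The link of $p_0$ consists of two 8-cycles joined by a path. All other links are unchanged. So all links are graphs of girth at least 6, and $X$ is systolic.

The edges of $P$ lie in three triangles of $X$, so $\partial X=\partial Y$ is a single cycle. The natural map $Y\to X$ is simplicial, so $d_X\le d_Y$ on this cycle. Nevertheless $|V(X)|=|V(Y)|+3r(r-1)$, and the ratio $|V(X)|/|V(Y)|$ is unbounded.

The same construction works for square complexes. Use the tiling by squares with all degrees 6, a straight path of length $4r$, and the $r\times r$ grid with $r\ge3$. All links have girth at least 4, so both complexes are CAT(0), and $|V(X)|=|V(Y)|+r(r-2)$.
\end{example}

Another question of \cite{BCC} asks whether the clique complexes of squares $G^2$ of graphs $G$ with convex balls form a boundary rigid class. They do, because every vertex $v$ of such a complex lies in its boundary. This is clear if $G^2$ is complete. Otherwise there is a vertex $x$ with $d_G(v,x)=2$; let $c$ be a common neighbor of $v$ and $x$ in $G$. Every ball of $G$ of radius 2 containing $v$ and $x$ contains $c$. Hence removing $c$ from a maximal clique of $G^2$ containing $v$, $x$, and $c$ leaves a free face.

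We have not settled two other questions of \cite{BCC}: whether the reconstruction can be done in quadratic time, and whether the systolic and Helly rigidity theorems have a common generalization. Our proof of Theorem~\ref{t:realization} uses the simple connectivity of $Y$ to rule out colorings, but we know no example in which this hypothesis is needed.

\begin{question}
Is the 1-skeleton of a finite systolic complex the unique graph with the fewest vertices that realizes its boundary distances?
\end{question}

\end{document}
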